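\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}

\begin{document}
\title[A short proof of an optimal lower bound]{A short proof of an optimal lower bound\\ for linear and nonlinear Neumann eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Brandolini--Chiacchio--Trombetti lower bound for the first nontrivial Neumann eigenvalue of the $p$-Laplacian, and of its sharpness in the plane. The bound follows from the coarea formula and two applications of H\"older's inequality. Sharpness follows by slicing a rhombus parallel to its sides. No eigenfunction and no P\'olya--Szeg\H{o} inequality is used.
\end{abstract}

\maketitle

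\section{Introduction}

Let $n\ge2$, $1<p<\infty$, and let $\Omega\subset\R^n$ be a bounded Lipschitz domain. This note concerns the first nontrivial eigenvalue of the Neumann problem
\[
-\Delta_pu=\mu|u|^{p-2}u\ \text{ in }\Omega,\qquad \frac{\partial u}{\partial\nu}=0\ \text{ on }\partial\Omega,
\]
which is given by
\begin{equation}\label{mu}
\mu_1(\Omega)=\inf\left\{\frac{\int_\Omega|Du|^p\,dx}{\int_\Omega|u|^p\,dx}:\ u\in W^{1,p}(\Omega)\setminus\{0\},\ \int_\Omega|u|^{p-2}u\,dx=0\right\}.
\end{equation}

For $p=2$ and convex $\Omega$, Payne and Weinberger \cite{PW} bounded $\mu_1(\Omega)$ from below in terms of the diameter. Without convexity, a narrow neck can make $\mu_1(\Omega)$ arbitrarily small. Such necks are detected by the relative isoperimetric constant
\[
K_n(\Omega)=\inf_{\substack{E\subset\Omega\\ 0<|E|<|\Omega|}}\frac{P_\Omega(E)}{(\min\{|E|,|\Omega\setminus E|\})^{1-1/n}},
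\]
where $P_\Omega(E)$ denotes the perimeter of $E$ in $\Omega$. We write $\omega_n$ for the volume of the unit ball, $K_n(\R^n)=n\omega_n^{1/n}$, and $\Omega^\sharp$ for a ball with $|\Omega^\sharp|=|\Omega|$. The first Dirichlet eigenvalue of the $p$-Laplacian is denoted by $\lambda_1$. Brandolini, Chiacchio and Trombetti \cite{BCT} proved the following theorem, with sharpness for $n=p=2$.

\begin{theorem}\label{main}
For every bounded Lipschitz domain $\Omega\subset\R^n$,
\begin{equation}\label{estimate}
\mu_1(\Omega)\ge 2^{p/n}\left(\frac{K_n(\Omega)}{K_n(\R^n)}\right)^p\lambda_1(\Omega^\sharp).
\end{equation}
If $n=2$, the estimate is sharp for every $p$: the ratio of its two sides tends to $1$ along a sequence of rhombi.
\end{theorem}

The proof in \cite{BCT} goes through a Chiti type comparison and a reverse H\"older inequality for eigenfunctions. Nobili and Violo \cite[Theorem 1.8]{NV} later derived \eqref{estimate} from a general P\'olya--Szeg\H{o} inequality. Sharpness for all $n$ and $p$ was recently proved in \cite{BCT26}. Thus the statement above is known, and our purpose is to prove it more simply.

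Given $u$, we write down one Lipschitz radial function $w$ on the ball of volume $|\Omega|/2$. The Poincar\'e inequality on that ball bounds $\|Dw\|_p$ from above, and the isoperimetric inequality in $\Omega$ bounds it from below. The two bounds together give \eqref{estimate}. For sharpness we use the rhombi of \cite{BCT}, and we estimate their isoperimetric constant directly.

In Section 3.2 we compare this argument with the earlier ones and indicate where its ideas come from.

\section{A Poincar\'e type inequality and an isoperimetric lemma}

Let $B_s$ be the ball of radius $s$ centered at the origin. Of $\lambda_1$ we need only the definition
\[
\lambda_1(B_s)=\inf_{v\in W^{1,p}_0(B_s)\setminus\{0\}}\frac{\int_{B_s}|Dv|^p\,dx}{\int_{B_s}|v|^p\,dx}
\]
and the scaling law $\lambda_1(B_s)=s^{-p}\lambda_1(B_1)$. Fix $B=B_R$ with $|B|=|\Omega|/2$, and set
\[
\kappa=\frac{K_n(\Omega)}{K_n(\R^n)},\qquad \lambda=\lambda_1(B)=2^{p/n}\lambda_1(\Omega^\sharp).
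\]
Then \eqref{estimate} reads $\mu_1(\Omega)\ge\kappa^p\lambda$, and the definition of $K_n(\Omega)$ gives
\begin{equation}\label{iso}
P_\Omega(E)\ge\kappa\, n\omega_ns^{n-1}\qquad\text{if } E\subset\Omega,\ |E|=|B_s|,\ 0<s\le R.
\end{equation}
We also recall the coarea formula \cite[Theorem 3.40]{AFP}: if $u$ is Lipschitz and $h\ge0$ is Borel, then
\begin{equation}\label{coarea}
\int_\Omega h(u)|Du|\,dx=\int_\R h(t)\,P_\Omega(\{u>t\})\,dt.
\end{equation}
It is convenient to work with nonconstant polynomials, because their level sets have measure zero.

\begin{proposition}\label{poincare}
Let $u$ be a nonconstant polynomial such that $\Omega^+=\{x\in\Omega: u(x)>0\}$ has measure $|\Omega|/2$. Then
\[
\kappa^p\lambda\int_{\Omega^+}u^p\,dx\le\int_{\Omega^+}|Du|^p\,dx.
\]
\end{proposition}

\begin{proof}
Let $T=\sup_\Omega u$. For $0\le t\le T$ define $r(t)$ by $|B_{r(t)}|=|\{x\in\Omega:u(x)>t\}|$. The function $r$ is continuous, since level sets are null. It is strictly decreasing, since $u$ is continuous and $\Omega$ is connected. Hence it maps $[0,T]$ bijectively onto $[0,R]$. Put $\rho(x)=r(u(x))$ for $x\in\Omega^+$. Then $\{u>t\}=\{\rho<r(t)\}$, so $|\{\rho<s\}|=|B_s|$ for $0\le s\le R$. In other words,
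\begin{equation}\label{equi}
\rho \text{ on }\Omega^+\text{ has the same distribution as } |y| \text{ on } B.
\end{equation}
Define $g\ge0$ (with $g(0)=0$), $\psi$ and $w$ by
\begin{equation}\label{g}
n\omega_ns^{n-1}g(s)^{p-1}=\int_{\{\rho<s\}}u^{p-1}dx,\qquad \psi(s)=\int_s^Rg(\sigma)\,d\sigma,\qquad w(y)=\psi(|y|).
\end{equation}
Since $0<g(s)^{p-1}\le T^{p-1}s/n$ on $(0,R]$, the function $w$ is Lipschitz, is not identically zero, and vanishes on $\partial B$. Write $\|\cdot\|$ for the $L^p$ norm, taken over $\Omega^+$ or over $B$ as appropriate. By \eqref{equi},
\[
\|\psi(\rho)\|=\|w\|,\qquad \|g(\rho)\|=\|Dw\|.
\]

First, by \eqref{g}, Fubini's theorem, H\"older's inequality and the definition of $\lambda$,
\begin{align*}
\|Dw\|^p&=\int_0^Rg(s)\int_{\{\rho<s\}}u^{p-1}dx\,ds=\int_{\Omega^+}u^{p-1}\psi(\rho)\,dx\\
&\le\|u\|^{p-1}\|w\|\le\lambda^{-1/p}\|u\|^{p-1}\|Dw\|.
\end{align*}
Therefore
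\begin{equation}\label{upper}
\|Dw\|^{p-1}\le\lambda^{-1/p}\|u\|^{p-1}.
\end{equation}

Second, \eqref{g} with $s=r(t)$ and \eqref{iso} give
\[
\kappa\int_{\{u>t\}}u^{p-1}dx\le g(r(t))^{p-1}P_\Omega(\{u>t\}),\qquad 0<t<T.
\]
Integrating in $t$, and then using \eqref{coarea} and H\"older's inequality, we get
\begin{equation}\label{lower}
\kappa\|u\|^p\le\int_{\Omega^+}g(\rho)^{p-1}|Du|\,dx\le\|Dw\|^{p-1}\|Du\|.
\end{equation}
Inserting \eqref{upper} into \eqref{lower} yields $\kappa\lambda^{1/p}\|u\|\le\|Du\|$.
\end{proof}

The next lemma serves only for sharpness. Its proof uses two basic facts about a function $f(s,t)$ of bounded variation in $(0,1)^2$. The first is the slicing formula \cite[Theorem 3.103]{AFP}: for Borel sets $I\subset(0,1)$,
\begin{equation}\label{slice1}
|D_tf|(I\times(0,1))=\int_I|Df(s,\cdot)|((0,1))\,ds.
\end{equation}
The second concerns $a(s)=\int_0^1f(s,t)\,dt$. Its distributional derivative is the projection of $D_sf$ on the $s$ axis, so for all $s<s'$ outside a null set $N$,
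\begin{equation}\label{slice2}
|a(s')-a(s)|\le|D_sf|((s,s')\times(0,1)).
\end{equation}

\begin{lemma}\label{rhombus}
Let $e_1,e_2\in\R^2$ be unit vectors forming an angle $\beta\in(0,\pi/2]$, and let $\Omega=\{se_1+te_2:0<s,t<1\}$. Then $K_2(\Omega)^2\ge2\sin\beta$.
\end{lemma}

\begin{proof}
Let $E\subset\Omega$ have finite perimeter. Put $f(s,t)=\chi_E(se_1+te_2)$ and $a(s)=\int_0^1f(s,t)\,dt$. Define a measure on $(0,1)$ by
\[
\eta(I)=\frac1{\sin\beta}\,|D\chi_E|\big(\{se_1+te_2:\ s\in I,\ 0<t<1\}\big).
\]
Its total mass is $\ell=P_\Omega(E)/\sin\beta$. Since $|E|=\sin\beta\int_0^1a\,ds$ and $|\Omega|=\sin\beta$, we must show that
\[
\min\left\{\int_0^1a\,ds,\ \int_0^1(1-a)\,ds\right\}\le\frac{\ell^2}2.
\]
This is clear if $\ell\ge1$, so assume $\ell<1$.

The vectors $e_1,e_2$ have length one and the change of variables has Jacobian $\sin\beta$. Hence both $|D_sf|(I\times(0,1))$ and $|D_tf|(I\times(0,1))$ are at most $\eta(I)$. Let $S=\{s:0<a(s)<1\}$. For $s\in S$ the function $f(s,\cdot)$ has variation at least $1$, so \eqref{slice1} gives
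\begin{equation}\label{S}
|S\cap I|\le\eta(I)\qquad\text{for every Borel set } I\subset(0,1).
\end{equation}
In particular $|S|<1$, and we can pick $s_0\notin S\cup N$. Replacing $E$ by $\Omega\setminus E$ if necessary, we may assume $a(s_0)=0$. Let $I_s$ be the open interval between $s_0$ and $s$. By \eqref{slice2}, $a(s)\le\eta(I_s)<1$ for a.e.\ $s$. Thus $a=0$ a.e.\ outside $S$, and by \eqref{S},
\[
\int_0^1a\,ds\le\int_S\eta(I_s)\,ds\le\int_{(0,1)}\eta(I_s)\,d\eta(s)=(\eta\otimes\eta)\big(\{(s,s'):s'\in I_s\}\big)\le\frac{\ell^2}2.
\]
The last step holds because $s'\in I_s$ and $s\in I_{s'}$ cannot both be true.
\end{proof}

\section{Proof of Theorem \ref{main} and comparison with previous proofs}

\subsection{Proof of Theorem \ref{main}}
Let $u$ be a nonconstant polynomial. Its level sets are null, so there is $c$ such that $\{u>c\}$ and $\{u<c\}$ each occupy half of $\Omega$. Applying Proposition \ref{poincare} to $u-c$ and to $c-u$, and adding, we obtain
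\begin{equation}\label{PI}
\kappa^p\lambda\,\inf_{c\in\R}\int_\Omega|u-c|^p\,dx\le\int_\Omega|Du|^p\,dx.
\end{equation}
Polynomials are dense in $W^{1,p}(\Omega)$. Indeed, restrictions of functions in $C^\infty(\R^n)$ are dense because $\Omega$ is Lipschitz, and these are $C^1$ limits of polynomials on $\overline\Omega$ by the Weierstrass theorem. Hence \eqref{PI} holds for all $u\in W^{1,p}(\Omega)$. If $\int_\Omega|u|^{p-2}u\,dx=0$, the convex function $c\mapsto\int_\Omega|u-c|^p\,dx$ has zero derivative at $c=0$, and so attains its minimum there. By \eqref{mu}, this proves \eqref{estimate}.

We turn to sharpness. Let $n=2$ and $k\ge5$, and let $\Omega_k$ be the rhombus of Lemma \ref{rhombus} with $\beta=2\pi/k$. Its area is $\sin\beta$, so the right-hand side of \eqref{estimate} equals
\begin{equation}\label{rhs}
2^{p/2}\left(\frac{K_2(\Omega_k)^2}{4\pi}\right)^{p/2}\left(\frac{\pi}{\sin\beta}\right)^{p/2}\lambda_1(B_1)
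=\left(\frac{K_2(\Omega_k)^2}{2\sin\beta}\right)^{p/2}\lambda_1(B_1)\ge\lambda_1(B_1).
\end{equation}

The acute vertices of $\Omega_k$ are $0$ and $e=e_1+e_2$, at distance $2d$ from each other, where $d=\cos(\pi/k)$. The discs $B_d$ and $e+B_d$ are therefore disjoint. Moreover $\Sigma=\Omega_k\cap B_d$ is a full circular sector of angle $2\pi/k$, because $|se_1+te_2|\ge(s+t)d$ for $s,t>0$.

Take any nonzero $v\in C_c^\infty(B_d)$, extended by zero. The disc $B_d$ is tiled by $k$ rotated copies of $\Sigma$. On at least one of them, $v\not\equiv0$ and the Rayleigh quotient of $v$ does not exceed its quotient on $B_d$. After rotating $v$, we may assume that this copy is $\Sigma$. The function $u(x)=v(x)-v(e-x)$ is odd under the symmetry $x\mapsto e-x$ of $\Omega_k$, so it is admissible in \eqref{mu}. Its Rayleigh quotient equals that of $v$ on $\Sigma$. Taking the infimum over $v$, we find
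\[
\mu_1(\Omega_k)\le\lambda_1(B_d)=\frac{\lambda_1(B_1)}{\cos^p(\pi/k)}.
\]
Together with \eqref{rhs}, this shows that the ratio of the two sides of \eqref{estimate} on $\Omega_k$ lies between $1$ and $\cos^{-p}(\pi/k)$. It thus tends to $1$ as $k\to\infty$. \qed

\subsection{Comparison with previous proofs}
The shortest earlier route to \eqref{estimate} that we know is that of \cite{NV}. It rests on a P\'olya--Szeg\H{o} inequality with the relative isoperimetric constant, in the spirit of \cite{LPT}, and that inequality carries the work. To prove it, one shows that the rearrangement of $u$ is absolutely continuous and estimates its derivative level by level (compare \cite[Lemma 1]{T76}). The proof in \cite{BCT} also differentiates the rearrangement, and needs the theory of a singular Sturm--Liouville problem as well. In Proposition \ref{poincare} neither the rearrangement nor the distribution function is differentiated. The test function $w$ is defined as an integral, so it is Lipschitz by construction, and H\"older's inequality is applied only on the whole of $\Omega^+$.

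The ingredients have clear precedents. The function $w$ solves $-\Delta_pw=(u^\sharp)^{p-1}$ in $B$, where $u^\sharp$ is the radially decreasing rearrangement of $u|_{\Omega^+}$, although the proof does not use this fact. It is therefore Talenti's comparison function \cite{T79}, which Kesavan \cite{Ke} used to derive the Faber--Krahn inequality. The integral of $u^{p-1}$ in \eqref{g} is, up to a change of variable, the function $U$ of \cite[Section 2]{BCT}. Splitting at a median and applying the coarea formula follows Cheeger's method \cite{Ch}, and weights adapted to the level sets were used by Bossel \cite{Bo}. Here $w$ is attached to an arbitrary polynomial rather than to an eigenfunction, and the two integral estimates \eqref{upper} and \eqref{lower} take the place of a comparison theorem.

As for sharpness, \cite{BCT} relies on two outside results: Cianchi's formula \cite{Ci} for $K_2$ on centrally symmetric convex sets, and the location of the nodal line of a rhombus \cite{BCT09}. The proof in \cite{BCT26} uses instead the concavity of a power of the isoperimetric profile and a compactness argument. It also covers $n\ge3$, which we do not treat. Lemma \ref{rhombus} is a special case of Cianchi's formula, proved here by slicing in two directions in the manner of Loomis and Whitney \cite{LW}. The test function supported near the two acute vertices appears in \cite{BNT} and \cite{BCT26}, and the latter paper already notes that it makes nodal information unnecessary. Choosing the best of $k$ sectors lets us dispense with the radial Dirichlet eigenfunction too.

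\end{document}
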